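# Optimal Approximation for Proportionally Submodular and Meta-Submodular Maximization over Matroids

Claude

*Autonomous unpublished manuscript*

## Abstract

Objectives that reward diversity usually fail to be submodular. Two classes were introduced to capture them: the proportionally submodular functions of Borodin, Le and Ye, and the more general $\gamma$-meta-submodular functions of Ghadiri, Santiago and Shepherd. Under a matroid constraint, the best known ratios for monotone functions in these classes are $1/10.22$ and $\Omega(\gamma^{-2}16^{-\gamma})$, far from the known hardness bounds. We determine the approximability of both classes in the value-oracle model. For every fixed $\gamma\ge0$, the optimal ratio is

$$\rho_\gamma=1-\exp\left(-\int_0^1\frac{(2\gamma+1)t^{2\gamma}}{(1+t)^{2\gamma+1}-t^{2\gamma+1}}\,dt\right)=\Theta(4^{-\gamma}),$$

and for proportionally submodular functions it is $\rho_1\approx0.1971$. A single-exchange algorithm approaches these ratios over every matroid. Exceeding them takes exponentially many queries, even under a cardinality constraint. For objectives that are also second-order submodular, we obtain the ratio $(1-\varepsilon)/(4\gamma+7)$ in polynomial time, with an exponent independent of $\gamma$. This covers $\gamma$-semi-metric diversity maximization, for which the previous order $\gamma^{-3/2}$ had been suspected to be optimal.

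## 1 Introduction

In web search, document summarization and feature selection, a good subset should contain items that are both valuable and different from one another. The subset must often respect quotas as well, and matroids are the standard model for such constraints. We therefore study the problem $\max_{S\in\mathcal I}f(S)$, where $f:2^U\to\mathbb R_+$ is monotone and $\mathcal M=(U,\mathcal I)$ is a matroid of rank $k$ on $n$ elements.

For submodular $f$, the optimal ratio is $1-1/e$ (Nemhauser and Wolsey, 1978; Calinescu et al., 2011). However, the most common measure of diversity, the sum of pairwise distances, is supermodular. To treat both kinds of objective together, Borodin et al. (2014) introduced *proportionally submodular* functions, which satisfy

$$|T|f(S)+|S|f(T)\ge|S\cap T|f(S\cup T)+|S\cup T|f(S\cap T)\quad\text{for all }S,T\subseteq U.\tag{1}$$

The class contains monotone submodular functions, metric diversity functions and their sums. For large $k$, Borodin et al. obtained the ratios $1/5.95$ under a cardinality constraint and $1/10.22$ under a matroid. They posed closing the gap to the known hardness as an open problem. Santiago and Yoshida (2020) later raised the cardinality ratio to about $0.197$. The best hardness bound is $1/2$, and it rests on the planted clique conjecture.

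Ghadiri et al. (2020) placed this class in a hierarchy. A *$\gamma$-meta-submodular* function satisfies

$$f(j\mid R+i)-f(j\mid R)\le\frac{\gamma}{|R|}\bigl(f(i\mid R)+f(j\mid R)\bigr)\tag{2}$$

for all nonempty $R$ and distinct $i,j\notin R$, where $f(j\mid R)=f(R+j)-f(R)$. Proportionally submodular functions lie at level $\gamma=1$. The known ratio over matroids is $\Omega(\gamma^{-2}16^{-\gamma})$, while the known hardness is only $1/(2\gamma)$. This leads to our first question.

> **Q1.** What are the optimal ratios for proportionally submodular and $\gamma$-meta-submodular maximization over matroids? In particular, is an exponential loss in $\gamma$ necessary?

A second gap concerns the main examples in the hierarchy. These are the diversity functions $\sum_{\{i,j\}\subseteq S}d(i,j)$ of *$\gamma$-semi-metrics*, which obey $d(i,j)\le\gamma(d(i,l)+d(l,j))$. Ghadiri et al. (2021) obtained the ratio $\Omega(\gamma^{-3/2})$ over matroids by rounding a continuous relaxation. They showed that both steps of their method are tight, and speculated that the exponent $3/2$ is optimal.

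> **Q2.** Can one achieve a ratio of order $1/\gamma$ for semi-metric diversity over every matroid, in time polynomial in $n$ regardless of $\gamma$?

We settle both questions.

### 1.1 Our Results

Throughout, $O$ denotes an optimal base. For $t\in(0,1]$, define

$$c_\gamma(t)\triangleq\left(\int_0^1\Bigl(1+\frac zt\Bigr)^{2\gamma}dz\right)^{-1}=\frac{(2\gamma+1)t^{2\gamma}}{(1+t)^{2\gamma+1}-t^{2\gamma+1}},\qquad I_\gamma\triangleq\int_0^1c_\gamma(t)\,dt,$$

and let $\rho_\gamma\triangleq1-e^{-I_\gamma}$. Then $\rho_0=1-1/e$ and $\frac12 4^{-\gamma}\le\rho_\gamma\le4^{-\gamma}$. For $\gamma=1$,

$$I_1=1-\frac{\ln7}{2}+\frac1{\sqrt3}\arctan\frac{\sqrt3}{5},\qquad\rho_1\approx0.1971\approx\frac1{5.07}.$$

Our first result is an algorithm for general matroids.

**Theorem 1.** *Let $\gamma\ge0$, $\varepsilon\in(0,1)$ and $k\ge2$. For every monotone $\gamma$-meta-submodular $f$, Algorithm 1 makes $O(nk^4\varepsilon^{-3}\log^2n)$ oracle queries and returns a base $S_{\rm out}$ such that:*

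1. $\displaystyle\mathbb E[f(S_{\rm out})]\ge(1-\varepsilon)\Bigl(1-\frac{4\gamma+3+\ln k}{k}\Bigr)\rho_\gamma f(O)$;
2. $\displaystyle\mathbb E[f(S_{\rm out})]\ge(1-\varepsilon)\frac{4^{-\gamma}}{13}f(O)$ *whenever $\gamma\ge1/2$.*

*Consequently, for fixed $\gamma$ and $\varepsilon$, the ratio $\rho_\gamma-\varepsilon$ is achievable in polynomial time over every matroid. These statements hold with $\gamma=1$ for monotone proportionally submodular functions.*

Our second result shows that $\rho_\gamma$ cannot be improved, which completes the answer to **Q1**.

**Theorem 2.** *For every $\gamma\ge0$ and $\varepsilon>0$ there is $\kappa>0$ such that the following holds for all large $n$. Every randomized algorithm making at most $2^{\kappa n}$ value queries has*

$$\mathbb E[f(S_{\rm out})]<(\rho_\gamma+\varepsilon)f(O)$$

*on some monotone $\gamma$-meta-submodular $f$ under a cardinality constraint. When $\gamma=1$, this $f$ is also proportionally submodular.*

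Our third result answers **Q2**, for a larger class of objectives.

**Theorem 3.** *Let $f$ be monotone, $\gamma$-meta-submodular and second-order submodular. For every matroid and every $\varepsilon\in(0,1)$, a randomized algorithm running in time $\mathrm{poly}(n,1/\varepsilon)$ returns a base with*

$$\mathbb E[f(S_{\rm out})]\ge\frac{1-\varepsilon}{\min\{2k-1,\ 2\gamma+5+4\gamma(\gamma+2)/k\}}\,f(O)\ge\frac{1-\varepsilon}{4\gamma+7}\,f(O).$$

The order $1/\gamma$ is optimal under the planted clique conjecture, by the $1/(2\gamma)$ hardness of Ghadiri et al. (2021).

### 1.2 Related Work

Table 1 lists the previous guarantees next to ours.

**Table 1.** Guarantees for monotone objectives. "MS" means meta-submodular and "SOS" means second-order submodular. Earlier numerical ratios are limits for large $k$.

| Method | Objective | Constraint | Ratio |
|---|---|---|---|
| Greedy (Borodin et al., 2014) | Proportional | Cardinality | $1/5.95$ |
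| Greedy (Santiago and Yoshida, 2020) | Proportional | Cardinality | $0.197$ |
| Local search (Borodin et al., 2014) | Proportional | Matroid | $1/10.22$ |
| Local search (Ghadiri et al., 2020) | $\gamma$-MS | Matroid | $\Omega(\gamma^{-2}16^{-\gamma})$ |
| Local search (Ghadiri et al., 2020) | $\gamma$-MS, SOS | Matroid | $\Omega(1/(\gamma+\gamma^2/k))$ |
| Local search and matching (Ghadiri et al., 2020) | $\gamma$-MS, SOS, supermodular | Matroid | $\Omega(\gamma^{-3/2})$ |
| Relaxation and rounding (Ghadiri et al., 2021) | $\gamma$-semi-metric | Matroid | $\Omega(\gamma^{-3/2})$ |
| **Theorems 1 and 2** | Proportional | Matroid | $\rho_1-\varepsilon$, **optimal** |
| **Theorems 1 and 2** | $\gamma$-MS | Matroid | $\rho_\gamma-\varepsilon$, **optimal** |
| **Theorem 3** | $\gamma$-MS, SOS | Matroid | $(1-\varepsilon)/(4\gamma+7)$ |

**Exchange algorithms over matroids.** Filmus and Ward (2014) reached $1-1/e$ by local search on a weighted sum of the values of all subsets of the current base. Our potential has this form, with different weights. Thiery and Ward (2022) adapted the method to a two-sided form of weak submodularity. For weakly submodular functions, Fu et al. (2026) remove a random element and choose its replacement by a leave-one-out marginal. They correct for the removal with a two-element inequality and absorb the resulting self-insertion term. Lemmas 3 and 4 use this technique on subsets of each fixed size.

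**Diversity and its generalizations.** Santiago and Yoshida (2020) bounded the local submodularity ratio of proportionally submodular functions. Our Lemma 5 extends their bound to every $\gamma$, and Theorem 2 shows that their cardinality guarantee is optimal. Ghadiri et al. (2021) proved continuous analogues of Lemmas 5 and 9 for *one-sided smooth* functions, which Pedramfar and Aggarwal (2026) studied further. Those general guarantees concern fractional solutions. Greedy selection of pairs, which we use for small ranks, was applied to metric dispersion by Hassin et al. (1997).

**Oracle lower bounds.** Hiding an optimal set inside a function of two counts goes back to Nemhauser and Wolsey (1978), and Vondrák (2013) developed the idea into the symmetry gap. We follow this scheme. The work lies in finding a function that matches $\rho_\gamma$ and satisfies (1) or (2) exactly.

## 2 Preliminaries

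### 2.1 Notation and Function Classes

We write $S+i=S\cup\{i\}$, $S-i=S\setminus\{i\}$ and $f(X\mid S)=f(S\cup X)-f(S)$. All objectives are monotone, satisfy $f(\varnothing)=0$, and are given by value oracles. For distinct $i,j\notin S$, put

$$\partial_{ij}f(S)\triangleq f(j\mid S+i)-f(j\mid S).$$

This quantity is symmetric in $i$ and $j$.

**Definition 1 (Proportional submodularity).** A function is *proportionally submodular* if it satisfies (1).

Borodin et al. originally called these functions "weakly submodular". That term now usually refers to a different class, defined by the submodularity ratio.

**Definition 2 (Meta-submodularity).** A function is *$\gamma$-meta-submodular* if, for every nonempty $S$ and distinct $i,j\in U$,

$$\partial_{ij}f(S-i-j)\le\frac\gamma{|S|}\bigl(f(i\mid S-i)+f(j\mid S-j)\bigr).$$

**Definition 3 (Second-order submodularity).** A function is *second-order submodular* if $\partial_{ij}f(T)\le\partial_{ij}f(S)$ whenever $S\subseteq T\subseteq U-i-j$.

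Our algorithms use Definition 2 only for $i,j\notin S$, which is inequality (2). Our hard instances satisfy the full definition.

Taking $S=R+i$ and $T=R+j$ in (1) gives (2) with $\gamma=1$. A $\gamma$-semi-metric diversity function has $\partial_{ij}f\equiv d(i,j)$, so it is second-order submodular. Averaging the relaxed triangle inequality over $l\in R$ shows that it also satisfies (2).

### 2.2 Matroids and Exchange Maps

The matroid is given by an independence oracle, and $\mathcal B$ denotes its set of bases. For $S\in\mathcal B$ and $i\in S$, let $\mathcal C_S(i)\triangleq\{j\in U:S-i+j\in\mathcal B\}$. Note that $i\in\mathcal C_S(i)$. We assume $k\ge2$, since smaller ranks are solved by inspecting singletons.

**Lemma 1 (Brualdi, 1969).** *For any $S,O\in\mathcal B$ there is a bijection $h:S\to O$ that fixes $S\cap O$ pointwise and satisfies $h(i)\in\mathcal C_S(i)$ for all $i\in S$.*

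### 2.3 Layer Averages

For a base $S$, let $\Phi_m(S)$ be the average of $f$ over the $m$-element subsets of $S$. For $i\in S$, $j\in\mathcal C_S(i)$ and $1\le m\le k-1$, define the leave-one-out marginal

$$w_m(i,j)\triangleq\mathbb E[f(j\mid R)],\qquad R\text{ a uniform $m$-element subset of }S-i.$$

If $i$ is also uniform in $S$, then $R$ and $R+i$ are uniform subsets of $S$ of their respective sizes. Hence

$$v_m\triangleq\frac1k\sum_{i\in S}w_m(i,i)=\Phi_{m+1}(S)-\Phi_m(S).\tag{3}$$

## 3 Layered Exchange

Inequality (2) becomes stronger as $|R|$ grows. Our algorithm therefore weights each subset size separately, using the following parameters.

**Definition 4 (Growth profile).** Numbers $K_2,\dots,K_k\ge k$ form a *growth profile* of $f$ if, whenever $|R|=m\in\{2,\dots,k\}$ and $|X|\le k$,

$$f(X\mid R)\le\frac{K_m}{k}\sum_{e\in X}f(e\mid R).$$

Given a growth profile, set

$$\theta_m\triangleq\frac{m-1}{m}\cdot\frac{k}{(k+2\gamma)K_m},\qquad\lambda_1\triangleq1,\qquad\lambda_m\triangleq(1+\theta_m)\lambda_{m-1}\quad(2\le m\le k).\tag{4}$$

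Since $0\le\theta_m\le1/k$, we have $1=\lambda_1\le\dots\le\lambda_k\le e$. The score of an exchange and the potential of a base are

$$W_S(i,j)\triangleq\sum_{m=1}^{k-1}\lambda_mw_m(i,j),\qquad\Psi(S)\triangleq k\sum_{m=1}^{k-1}\frac{\lambda_m}{m+1}\Phi_{m+1}(S).$$

> **Algorithm 1: Layered Exchange**
>
> **Input:** $f$, $\mathcal M$, $\gamma$, a growth profile, and $\varepsilon\in(0,1)$.
>
> **Initialize:** any base $S$, $N_1=\lceil6k\ln k/\varepsilon\rceil$ and $N_2=\lceil60k^2\ln(2n)/\varepsilon^2\rceil$.
>
> Repeat $N_1$ times:
>
> 1. Draw $i\in S$ uniformly, and draw $N_2$ independent uniform orderings of $S-i$.
> 2. For each $j\in\mathcal C_S(i)$, let $\widehat W(j)$ be the average over these orderings of $\sum_{m=1}^{k-1}\lambda_mf(j\mid R_m)$, where $R_m$ is the prefix of length $m$.
> 3. Record all the bases $S-i+j$ with $j\in\mathcal C_S(i)$.
> 4. Replace $S$ by $S-i+j^*$, where $j^*$ maximizes $\widehat W$.
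>
> **Return** a recorded base $S_{\rm out}$ of largest value.

### 3.1 Potential Analysis of Layered Exchange

In this subsection, $f$ satisfies (2) and has the given growth profile. We first note that scores measure changes in the potential exactly.

**Lemma 2.** *For $S\in\mathcal B$, $i\in S$ and $j\in\mathcal C_S(i)$,*

$$\Psi(S-i+j)-\Psi(S)=W_S(i,j)-W_S(i,i).$$

Fix $S\in\mathcal B$ and a map $h:S\to O$ from Lemma 1. Define

$$\bar w_m\triangleq\frac1k\sum_{i\in S}w_m(i,h(i)),\qquad o_m\triangleq\frac1k\sum_{o\in O}\mathbb E[f(o\mid R)],$$

where $R$ is now a uniform $m$-element subset of $S$. We set $\bar w_k=0$. The growth profile bounds $o_m$ from below, but an exchange earns $\bar w_m$. The next lemma relates the two.

**Lemma 3.** *For $2\le m\le k$,*

$$o_m\le\frac{k-m}{k}\bar w_m+\frac mk\left(\bar w_{m-1}+\frac\gamma{m-1}(\bar w_{m-1}+v_{m-1})\right).$$

The weights in (4) are chosen so that these inequalities telescope.

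**Lemma 4 (Drift).** *For every $S\in\mathcal B$,*

$$\frac1k\sum_{i\in S}\max_{j\in\mathcal C_S(i)}\bigl(W_S(i,j)-W_S(i,i)\bigr)\ge(\lambda_k-1)f(O)-\lambda_kf(S).$$

The potential is bounded, so its expected drift cannot stay large. This gives the general guarantee.

**Proposition 1.** *Algorithm 1 makes $O(nk^4\varepsilon^{-3}\log^2n)$ queries and satisfies*

$$\mathbb E[f(S_{\rm out})]\ge(1-\varepsilon)(1-1/\lambda_k)f(O).$$

The proofs are in Appendix A.

### 3.2 $\gamma$-Meta-Submodular Objectives

To apply Proposition 1, we need a growth profile and an estimate of $\lambda_k$.

**Lemma 5.** *Every monotone function satisfying (2) has the growth profile*

$$K_m=\sum_{l=0}^{k-1}\ \prod_{s=m}^{m+l-1}\Bigl(1+\frac{2\gamma}s\Bigr).$$

**Lemma 6.** *We have $\frac12 4^{-\gamma}\le\rho_\gamma\le4^{-\gamma}$. For the profile in Lemma 5,*

$$1-\frac1{\lambda_k}\ge\Bigl(1-\frac{4\gamma+3+\ln k}{k}\Bigr)\rho_\gamma.$$

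*If $\gamma\ge1/2$, then also $1-1/\lambda_k\ge4^{-\gamma}/13$.*

Both lemmas are proved in Appendix B. Together with Proposition 1, they give the two bounds of Theorem 1.

For the final claim of that theorem, run Algorithm 1 with accuracy $\varepsilon/2$ if $(4\gamma+3+\ln k)/k\le\varepsilon/2$. Otherwise $k$ is bounded in terms of $\gamma$ and $\varepsilon$, and we enumerate all bases in time $n^{O(k)}$.

## 4 Limitations of Value-Oracle Algorithms

We now construct the instances for Theorem 2. Put $a=2\gamma$ and, for $s\ge0$,

$$P_s\triangleq\prod_{t=1}^s\Bigl(1+\frac at\Bigr),\qquad p_s\triangleq\frac{P_{s+1}}{P_s}=1+\frac a{s+1}.$$

### 4.1 Scaled Diminishing Returns

Inequality (1) involves arbitrary pairs of sets and is awkward to check directly. We use a stronger condition on single marginals.

**Definition 5.** A function $f$ with $f(\varnothing)=0$ has *scaled diminishing returns* if, for each $j$, the quantity $\omega_j(S)\triangleq f(j\mid S)/P_{|S|+1}$ is nonnegative and nonincreasing in $S\subseteq U-j$.

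**Lemma 7.** *If $f$ has scaled diminishing returns, then:*

1. *so does $\min\{f,C\}$, for every constant $C\ge0$;*
2. *$f$ is monotone and $\gamma$-meta-submodular;*
3. *if $\gamma=1$, then $f$ is proportionally submodular.*

### 4.2 The Hard Instances

Fix an integer $L\ge2$. For integers $x\ge1$, define

$$q_x\triangleq\sum_{t=x}^{x+L-1}P_t,\qquad u_x\triangleq\frac1{q_x}\prod_{z=1}^{x-1}\Bigl(1-\frac{P_z}{q_z}\Bigr).$$

For $0\le y\le L$, let

$$g(x,y)\triangleq1-u_x\sum_{t=x+y}^{x+L-1}P_t.$$

Here $x$ will count ordinary elements and $y$ will count hidden ones. By construction,

$$g(1,0)=0,\qquad g(x,L)=1,\qquad g(x,0)=1-\prod_{z=1}^{x-1}\Bigl(1-\frac{P_z}{q_z}\Bigr).\tag{5}$$

The following lemma is the main step of the lower bound.

**Lemma 8.** *The increments of $g$ have the form*

$$g(x,y+1)-g(x,y)=P_{x+y}\,u_x\quad(y<L),\qquad g(x+1,y)-g(x,y)=P_{x+y}\,b(x,y),$$

*where $b$ is nonnegative and nonincreasing in each variable, and $b(x,0)=u_x$.*

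Now let $O\subseteq U$ have size $k=L+d$, where $d\ge1$. We count the first $d$ selected elements of $O$ as ordinary:

$$y(S)\triangleq\max\{0,|S\cap O|-d\},\qquad x(S)\triangleq|S|+1-y(S).$$

For $\eta\in(0,1)$, define

$$f_O(S)\triangleq\min\{g(x(S),y(S)),\,1-\eta\}.\tag{6}$$

**Proposition 2.** *The function $f_O$ has scaled diminishing returns, and $f_O(O)=1-\eta$.*

A query reveals nothing about $O$ unless it contains more than $d$ elements of $O$. Small queries are very unlikely to do so, and all large queries return $1-\eta$. An algorithm is therefore left with value at most $g(k+1,0)$, which is close to $\rho_\gamma$. Appendix C gives the full proofs.

## 5 Beyond the $\rho_\gamma$ Barrier: Second-Order Submodular Objectives

Under second-order submodularity, marginals grow at most linearly as elements are added. This gives a smaller profile.

**Lemma 9.** *Every monotone second-order submodular function satisfying (2) has the growth profile $K_m=k(1+\gamma(k-1)/m)$. For this profile,*

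$$1-\frac1{\lambda_k}\ge\frac1{2\gamma+5+4\gamma(\gamma+2)/k}.$$

This bound is weak only when $k$ is small compared with $\gamma$. In that range we use a second algorithm.

> **Algorithm 2: Pair Greedy**
>
> Start with $S=\varnothing$. While $S$ is not a base, add a set $X\subseteq U\setminus S$ that maximizes $f(X\mid S)$ subject to $1\le|X|\le2$ and $S\cup X\in\mathcal I$. Return $S$.

**Lemma 10.** *For every monotone second-order submodular $f$, Algorithm 2 returns a base $S$ with $f(O)\le(2k-1)f(S)$.*

Both lemmas are proved in Appendix D. Returning the better of the two outputs gives the first inequality of Theorem 3.

For the second inequality, if $k\le2\gamma+4$, then $2k-1\le4\gamma+7$. Otherwise $4\gamma(\gamma+2)/k\le2\gamma$, so the denominator in Lemma 9 is at most $4\gamma+5$.

**Remark.** For fixed $\gamma$, a ratio of order $1/\gamma$ also follows from the local search of Ghadiri et al. (2020) combined with exhaustive search for $k\le\gamma$. That takes time $n^{O(\gamma)}$. Theorem 3 removes the dependence of the exponent on $\gamma$.

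## 6 Conclusion

The value-oracle threshold for monotone $\gamma$-meta-submodular maximization is $\rho_\gamma$, and the threshold for proportionally submodular maximization is $\rho_1$. In both cases, general matroids have the same threshold as cardinality constraints. The exponential loss in $\gamma$ is unavoidable in general, but it becomes linear under second-order submodularity. For that subclass, it remains open whether the ratio $(1-o(1))/(2\gamma)$ can be reached for all ranks in time $\mathrm{poly}(n)$.

## Appendix A. Proofs of Section 3.1

### A.1 Proof of Lemma 2

A uniform $(m+1)$-element subset of $S$ contains $i$ with probability $(m+1)/k$. Conditioned on this event, its other elements form a uniform $m$-element subset of $S-i$. Replacing $i$ by $j$ therefore gives

$$\Phi_{m+1}(S-i+j)-\Phi_{m+1}(S)=\frac{m+1}k\bigl(w_m(i,j)-w_m(i,i)\bigr).$$

Multiply by $k\lambda_m/(m+1)$ and sum over $m$. ∎

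### A.2 Proof of Lemma 3

Fix $i\in S$, let $j=h(i)$, and let $R$ be a uniform $m$-element subset of $S$. With probability $(k-m)/k$ we have $i\notin R$. The conditional expectation of $f(j\mid R)$ is then $w_m(i,j)$.

Otherwise $R=R'+i$, where $R'$ is a uniform $(m-1)$-element subset of $S-i$. In this case,

$$f(j\mid R'+i)\le f(j\mid R')+\frac\gamma{m-1}\bigl(f(j\mid R')+f(i\mid R')\bigr).$$

Indeed, if $j=i$, the left side is zero. If $j\ne i$, then $j\notin S$, and the inequality is (2) for the nonempty set $R'$. Taking expectations and averaging over $i$ proves the lemma, because $h$ is a bijection onto $O$. ∎

### A.3 Proof of Lemma 4

Put $G_m=f(O)-\Phi_m(S)$, so that $v_m=G_m-G_{m+1}$ by (3). Monotonicity gives $f(O)-f(R)\le f(O\mid R)$. The growth profile therefore yields $o_m\ge G_m/K_m$. By (4),

$$\frac{m-1}{m}\lambda_{m-1}o_m\ge\frac{k+2\gamma}{k}(\lambda_m-\lambda_{m-1})G_m.$$

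On the other hand, Lemma 3 and $\frac{m-1}m\lambda_{m-1}\le\lambda_m$ give

$$\frac{m-1}{m}\lambda_{m-1}o_m\le\lambda_m\frac{k-m}{k}\bar w_m+\lambda_{m-1}\frac{(m-1+\gamma)\bar w_{m-1}+\gamma v_{m-1}}{k}.$$

Sum both inequalities over $m=2,\dots,k$. Since $\bar w_1\ge0$, we obtain

$$(k+2\gamma)\sum_{m=2}^k(\lambda_m-\lambda_{m-1})G_m\le\sum_{m=1}^{k-1}\lambda_m\bigl((k+\gamma)\bar w_m+\gamma v_m\bigr).$$

Let $D=\sum_{m=1}^{k-1}\lambda_m(\bar w_m-v_m)$. The right side equals $(k+\gamma)D+(k+2\gamma)\sum_m\lambda_mv_m$. Hence

$$\begin{aligned}\frac{k+\gamma}{k+2\gamma}D&\ge\sum_{m=2}^k\Bigl[(\lambda_m-\lambda_{m-1})G_m-\lambda_{m-1}(G_{m-1}-G_m)\Bigr]\\&=\lambda_kG_k-G_1\\&\ge(\lambda_k-1)f(O)-\lambda_kf(S).\end{aligned}$$

Both $h(i)$ and $i$ belong to $\mathcal C_S(i)$. The left side of the lemma is therefore at least $\max\{D,0\}\ge\frac{k+\gamma}{k+2\gamma}D$. ∎

### A.4 Proof of Proposition 1

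Write $Z=\mathbb E[f(S_{\rm out})]$. Consider one iteration, condition on $S$ and $i$, and let

$$B=\max_{j\in\mathcal C_S(i)}f(S-i+j).$$

Since $0\le f(j\mid R_m)\le B$ and $\lambda_m\le e$, each sample in Step 2 lies in $[0,ekB]$. Its mean is $W_S(i,j)$. Hoeffding's lemma and the standard bound on the expected maximum of $2n$ sub-Gaussian variables give

$$\mathbb E\Bigl[\max_j|\widehat W(j)-W_S(i,j)|\Bigr]\le ekB\sqrt{\frac{\ln(2n)}{2N_2}}\le\frac{\varepsilon B}4.$$

Thus the expected true score of $j^*$ is within $\varepsilon B/2$ of the best score.

Step 3 ensures that $f(S)\le B\le f(S_{\rm out})$ in every execution. By Lemmas 2 and 4, the unconditional expected increase of $\Psi$ in each iteration is at least

$$(\lambda_k-1)f(O)-(\lambda_k+\varepsilon/2)Z.$$

Every base satisfies $0\le\Psi(S)\le ek(\ln k)f(S)$, and the last base is recorded. Summing over the iterations therefore gives

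$$(\lambda_k-1)f(O)-(\lambda_k+\varepsilon/2)Z\le\frac{ek\ln k}{N_1}Z\le\frac\varepsilon2Z.$$

It follows that

$$Z\ge\frac{\lambda_k-1}{\lambda_k+\varepsilon}f(O)\ge(1-\varepsilon)\Bigl(1-\frac1{\lambda_k}\Bigr)f(O).$$

The number of queries is $O(N_1N_2kn)$, which is within the stated bound. ∎

## Appendix B. Proofs of Section 3.2

### B.1 Proof of Lemma 5

Elements of $X\cap R$ contribute nothing to either side of Definition 4. We may therefore assume that $X\cap R=\varnothing$ and $1\le q\triangleq|X|\le k$.

Order $X$ uniformly at random as $e_1,\dots,e_q$, and let $X_l=\{e_1,\dots,e_l\}$. Define

$$\mu_l=\mathbb E[f(e_{l+1}\mid R\cup X_l)]\qquad(0\le l<q).$$

Then $f(X\mid R)=\sum_{l<q}\mu_l$ and $\sum_{e\in X}f(e\mid R)=q\mu_0$.

For $l\le q-2$, the elements $e_{l+1}$ and $e_{l+2}$ are exchangeable given $X_l$. Hence (2) implies

$$\mu_{l+1}-\mu_l=\mathbb E\bigl[\partial_{e_{l+1}e_{l+2}}f(R\cup X_l)\bigr]\le\frac{2\gamma}{m+l}\mu_l.\tag{7}$$

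So $\mu_l\le\pi_l\mu_0$, where $\pi_l=\prod_{s=m}^{m+l-1}(1+2\gamma/s)$. Since $\pi_l$ is nondecreasing in $l$,

$$f(X\mid R)\le q\mu_0\cdot\frac1q\sum_{l<q}\pi_l\le q\mu_0\cdot\frac1k\sum_{l<k}\pi_l.\tag{8}$$

This is the required bound. ∎

### B.2 Proof of Lemma 6

Write $a=2\gamma$, $c=c_\gamma$ and $I=I_\gamma$.

**Size of $\rho_\gamma$.** The substitution $z=t/(1+t)$ gives

$$I=\int_0^{1/2}\frac{(a+1)z^a}{(1-z)(1-z^{a+1})}\,dz.$$

Let $\beta=2^{-a-1}$. Since $1\le1/(1-z)\le2$ on this interval,

$$-\ln(1-\beta)\le I\le-2\ln(1-\beta).$$

Therefore $\beta\le\rho_\gamma\le2\beta$.

**Large ranks.** The function $c$ is nondecreasing. Moreover, $1+z/t\le(1+z)/t$ for $t\le1$, so

$$c(t)\ge t^ac(1),\qquad\text{and hence}\qquad c(1)\le(a+1)I.\tag{9}$$

For $s\ge2$ we have $1+a/s\le e^{a/s}\le(s/(s-1))^a$. Comparing a sum with an integral,

$$K_m\le\sum_{l=0}^{k-1}\Bigl(1+\frac l{m-1}\Bigr)^a\le\frac k{c((m-1)/k)}.$$

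Let $\delta=(2a+3+\ln k)/k$. The claim is trivial if $\delta\ge1$, so assume $\delta<1$, and set $c(0)=0$.

The sequences $m/(m+1)$ and $c(m/k)$ are both nondecreasing. Chebyshev's sum inequality gives

$$\sum_{m=2}^k\theta_m\ge\frac1{k+a}\sum_{m=0}^{k-1}\frac m{m+1}c\Bigl(\frac mk\Bigr)\ge\frac1{k+a}\Bigl(1-\frac{1+\ln k}k\Bigr)\sum_{m=0}^{k-1}c\Bigl(\frac mk\Bigr).$$

By (9), the last sum is at least $kI-c(1)\ge(k-a-1)I$. Also $\ln(1+\theta_m)\ge(1-\frac1{2k})\theta_m$, because $\theta_m\le1/k$. Combining these estimates,

$$\ln\lambda_k\ge\Bigl(1-\frac1{2k}\Bigr)\Bigl(1-\frac{1+\ln k}{k}\Bigr)\Bigl(1-\frac{2a+1}{k}\Bigr)I\ge(1-\delta)I.$$

Concavity of $1-e^{-x}$ now yields $1-1/\lambda_k\ge(1-\delta)\rho_\gamma$.

**All ranks.** If $a\ge1$, Bernoulli's inequality gives $1+a/s\le(1+1/s)^a$. The same comparison then shows that $K_m\le k/c(m/k)$. Using (9) and $c(1)\ge(a+1)2^{-a-1}$,

$$\theta_m\ge\frac{c(m/k)}{2(k+a)}\ge\frac{(a+1)2^{-a}}{4(k+a)}\Bigl(\frac mk\Bigr)^a.$$

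The sum $\sum_{m=2}^k(m/k)^a$ is at least $1$. It is also at least half of $\sum_{m=1}^k(m/k)^a\ge k/(a+1)$. Thus

$$(a+1)\sum_{m=2}^k\Bigl(\frac mk\Bigr)^a\ge\max\Bigl\{a+1,\frac k2\Bigr\}\ge\frac{k+a}3.$$

Hence $\lambda_k\ge1+\sum_m\theta_m\ge1+2^{-a}/12$, which gives $1-1/\lambda_k\ge2^{-a}/13$. ∎

## Appendix C. Proofs of Section 4

### C.1 Proof of Lemma 7

The marginals of $f$ are nonnegative, so $f$ is monotone.

**Part 1.** The scaled marginal of $\min\{f,C\}$ is

$$\min\left\{\omega_j(S),\ \frac{\max\{C-f(S),0\}}{P_{|S|+1}}\right\}.$$

Both entries are nonnegative and nonincreasing in $S$.

**Part 2.** For distinct $i,j\notin Z$, we have $f(j\mid Z+i)\le p_{|Z|+1}f(j\mid Z)$. By symmetry in $i$ and $j$,

$$\partial_{ij}f(Z)\le\frac{2\gamma}{|Z|+2}\min\{f(i\mid Z),f(j\mid Z)\}.\tag{10}$$

Let $S$ be nonempty and put $Z=S-i-j$, so that $|S|\le|Z|+2$. If $\partial_{ij}f(Z)\le0$, the inequality in Definition 2 holds by monotonicity.

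Otherwise, since $S-i$ is either $Z$ or $Z+j$, we have $f(i\mid S-i)\ge f(i\mid Z)$. Likewise $f(j\mid S-j)\ge f(j\mid Z)$. The inequality then follows from (10).

**Part 3.** For $\gamma=1$ we have $P_s=(s+1)(s+2)/2$. Given $S$ and $T$, put

$$A=S\cap T,\qquad X=S\setminus T,\qquad Y=T\setminus S,\qquad\alpha=|A|.$$

Order $X$ and $Y$ arbitrarily, with prefixes $X_\xi$ and $Y_\zeta$. Fix $0\le\xi<|X|$ and $0\le\zeta<|Y|$. Let $i$ be the element following $X_\xi$, and let $j$ be the element following $Y_\zeta$.

Set $Z=A\cup X_\xi\cup Y_\zeta$ and $\omega=\min\{\omega_i(Z),\omega_j(Z)\}$. By (10),

$$\partial_{ij}f(Z)\le\frac{2P_{|Z|+1}}{|Z|+2}\,\omega=(\alpha+\xi+\zeta+3)\omega.$$

Next, $P_{\alpha+\xi+1}\ge\alpha(\alpha+2\xi+5)/2$, and the same holds for $\zeta$. Since scaled marginals are nonincreasing,

$$\begin{aligned}f(i\mid A\cup X_\xi)+f(j\mid A\cup Y_\zeta)&\ge(P_{\alpha+\xi+1}+P_{\alpha+\zeta+1})\,\omega\\&\ge\alpha(\alpha+\xi+\zeta+5)\,\omega\\&\ge\alpha\,\partial_{ij}f(Z).\end{aligned}$$

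Sum over $\xi$ and $\zeta$. Both sides telescope, giving

$$|Y|\bigl(f(S)-f(A)\bigr)+|X|\bigl(f(T)-f(A)\bigr)\ge\alpha\bigl(f(S\cup T)-f(S)-f(T)+f(A)\bigr).$$

This rearranges to (1). ∎

### C.2 Proof of Lemma 8

The formula for the increment in $y$ is immediate from the definition of $g$. For the other increment, put $s=x+y$ and

$$r(x,y)\triangleq\frac1{P_s}\sum_{t=x+1}^sP_t=\sum_{l=0}^{y-1}\frac{P_{s-l}}{P_s}.$$

The sequence $p_s$ is nonincreasing, so each ratio $P_{s-l}/P_s$ is nondecreasing in $s$. Hence $r$ is nondecreasing in both variables. Also $r(x,0)=0$ and $r(x,1)=1$.

**The increment in $x$.** We have $r(x,L)=q_{x+1}/P_{x+L}$ and

$$u_{x+1}q_{x+1}=u_x(q_x-P_x)=u_x(q_{x+1}-P_{x+L}).$$

Therefore

$$u_{x+1}=u_x\Bigl(1-\frac1{r(x,L)}\Bigr).\tag{11}$$

Let $\Sigma=\sum_{t=s+1}^{x+L}P_t=q_{x+1}-P_s\,r(x,y)$. Then

$$\begin{aligned}g(x+1,y)-g(x,y)&=u_x(\Sigma+P_s-P_{x+L})-u_{x+1}\Sigma\\&=u_x\Bigl(P_s-P_{x+L}+\frac\Sigma{r(x,L)}\Bigr)\\&=P_s\,u_x\Bigl(1-\frac{r(x,y)}{r(x,L)}\Bigr).\end{aligned}$$

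Thus $b(x,y)=u_x(1-r(x,y)/r(x,L))$. This is nonnegative and nonincreasing in $y$, and $b(x,0)=u_x$.

**Monotonicity in $x$.** For $y=0$, this follows from (11). For $y\ge1$, define

$$H_y=\frac{r(x,y)-1}{r(x+1,y)}.$$

Expanding with (11) gives

$$b(x,y)-b(x+1,y)=\frac{u_x\,r(x+1,y)}{r(x,L)}\,(H_L-H_y).$$

It therefore suffices to show that $H_{y+1}\ge H_y$ for $1\le y<L$.

Write $A=r(x,y)-1\ge0$ and $B=r(x+1,y)\ge A+1$. The definition of $r$ gives

$$r(x,y+1)-1=\frac{A+1}{p_s},\qquad r(x+1,y+1)=1+\frac B{p_{s+1}}.$$

After clearing denominators, $H_{y+1}\ge H_y$ is equivalent to

$$\frac{Ap_s}{B}+A\Bigl(\frac{p_s}{p_{s+1}}-1\Bigr)\le1.\tag{12}$$

The identity $(t+1)P_{t+1}-tP_t=(a+1)P_t$ telescopes to $\sum_{t=0}^{s-1}P_t=sP_s/(a+1)$. Consequently,

$$A=\frac1{P_s}\sum_{t=x+1}^{s-1}P_t\le\frac s{a+1}.$$

The two terms of (12) are then bounded by

$$\frac{Ap_s}B\le\frac A{A+1}\,p_s\le\frac s{s+a+1}\cdot\frac{s+a+1}{s+1}=\frac s{s+1}$$

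and

$$A\Bigl(\frac{p_s}{p_{s+1}}-1\Bigr)\le\frac s{a+1}\cdot\frac a{(s+1)(s+a+2)}\le\frac1{s+1}.$$

Adding these proves (12). ∎

### C.3 Proof of Proposition 2

Let $\tilde f(S)=g(x(S),y(S))$. By (5), $\tilde f(\varnothing)=0$ and $\tilde f(O)=g(d+1,L)=1$.

Adding an element to $S$ increases exactly one of $x(S)$ and $y(S)$ by one, and $x(S)+y(S)=|S|+1$. For $j\notin S$, Lemma 8 gives

$$\frac{\tilde f(j\mid S)}{P_{|S|+1}}=\begin{cases}b(x(S),y(S)),&j\notin O,\\ b(x(S),0),&j\in O.\end{cases}$$

The second case covers two situations:

- If $|S\cap O|<d$, then $x$ increases while $y$ stays at zero.
- Otherwise $y$ increases, and we use $u_x=b(x,0)$.

Both expressions are nonnegative and nonincreasing in $S$. So $\tilde f$ has scaled diminishing returns, and by Lemma 7 so does $f_O=\min\{\tilde f,1-\eta\}$. ∎

### C.4 Proof of Theorem 2

For $\eta\in(0,1/2)$ and large $k$, take $d=\lceil\eta k\rceil$ and $L=k-d$. The constraint is $|S|\le k$. By Proposition 2 and Lemma 7, each $f_O$ lies in the required class and has optimum $1-\eta$. We compare it with

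$$\bar f(S)\triangleq\min\{g(|S|+1,0),\,1-\eta\},$$

which does not depend on $O$.

**The value gap.** Suppose that $k\to\infty$ and $z/k\to t>0$. For $l<L$,

$$\ln\frac{P_{z+l}}{P_z}=a\ln\Bigl(1+\frac lz\Bigr)+O(1/z),$$

uniformly in $l$. Hence

$$\frac{q_z}{kP_z}\longrightarrow\int_0^{1-\eta}\Bigl(1+\frac vt\Bigr)^a dv.$$

We always have $P_z/q_z\le1/L$. By bounded convergence,

$$\sum_{z=1}^k\frac{P_z}{q_z}\longrightarrow I(\eta)\triangleq\int_0^1\left(\int_0^{1-\eta}\Bigl(1+\frac vt\Bigr)^adv\right)^{-1}dt.$$

The sum of the squares of these terms is at most $k/L^2\to0$. So (5) gives $g(k+1,0)\to1-e^{-I(\eta)}$.

Bounded convergence also gives $I(\eta)\to I_\gamma$ as $\eta\to0$. We can therefore fix $\eta$ such that, for all large $k$ and all $|S|\le k$,

$$\bar f(S)\le g(k+1,0)\le(\rho_\gamma+\varepsilon/2)(1-\eta).\tag{13}$$

**Large queries.** For $z\ge k$, we have $q_z/P_z\le k(1+a/k)^k\le ke^a$. Thus, for $x\ge k$,

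$$g(x,y)\ge g(x,0)\ge1-\exp\Bigl(-\frac{x-k}{ke^a}\Bigr).$$

Let $M=2+\lceil e^a\ln(1/\eta)\rceil$. If $|S|\ge Mk$, then both $x(S)$ and $|S|+1$ are at least $(M-1)k$. Hence $f_O(S)=\bar f(S)=1-\eta$ for every $O$.

**Small queries.** Given large $n$, set $k=\lfloor\eta n/(6M)\rfloor$, and choose $O$ uniformly among the $k$-element subsets of $U$. If $|S\cap O|\le d$, then $f_O(S)=\bar f(S)$. For a fixed $S$ with $|S|<Mk$,

$$\Pr[|S\cap O|\ge d]\le\binom{Mk}d\Bigl(\frac kn\Bigr)^d\le\Bigl(\frac{eMk^2}{dn}\Bigr)^d\le2^{-d}.$$

So $\Pr[f_O(S)\ne\bar f(S)]\le2^{-d}$ for every fixed $S\subseteq U$.

**Indistinguishability.** Consider an algorithm making at most $Q$ queries. Fix its random bits and run it on $\bar f$. Its queries and its output form at most $Q+1$ sets, none of which depends on $O$.

With probability at least $1-(Q+1)2^{-d}$, the functions $f_O$ and $\bar f$ agree on all these sets. In that event, the run on $f_O$ is identical, and its output satisfies (13). Averaging over $O$ and the random bits,

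$$\mathbb E[f_O(S_{\rm out})]\le\bigl(\rho_\gamma+\varepsilon/2+(Q+1)2^{-d}\bigr)(1-\eta).$$

Take $\kappa=\eta^2/(12M)$. Then $d\ge2\kappa n-1$. For $Q\le2^{\kappa n}$ and large $n$, we get $(Q+1)2^{-d}<\varepsilon/2$. Some fixed $O$ therefore satisfies the conclusion of the theorem. ∎

## Appendix D. Proofs of Section 5

### D.1 Proof of Lemma 9

Use the notation of Appendix B.1. By the identity in (7), second-order submodularity and (2),

$$\mu_{l+1}-\mu_l\le\mathbb E\bigl[\partial_{e_{l+1}e_{l+2}}f(R)\bigr]\le\frac{2\gamma}m\mu_0.$$

So (8) holds with $\pi_l=1+2\gamma l/m$. Summing over $l<k$ gives the stated profile.

For this profile, $m\le k\le2(k-1)$ implies

$$\theta_m=\frac{m-1}{(k+2\gamma)(m+\gamma(k-1))}\ge\frac{m-1}{(k+2\gamma)(k-1)(\gamma+2)}.$$

Therefore

$$\lambda_k-1\ge\sum_{m=2}^k\theta_m\ge\frac k{2(k+2\gamma)(\gamma+2)}.$$

It follows that

$$\Bigl(1-\frac1{\lambda_k}\Bigr)^{-1}=1+\frac1{\lambda_k-1}\le2\gamma+5+\frac{4\gamma(\gamma+2)}k.\qquad∎$$

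### D.2 Proof of Lemma 10

Let $\varnothing=S_0\subset S_1\subset\dots\subset S_N=S$ be the successive solutions, and put $\Delta_t=f(S_{t+1})-f(S_t)$.

We construct sets $O=O_0\supseteq O_1\supseteq\dots\supseteq O_N=\varnothing$ such that $S_t$ and $O_t$ are disjoint and their union is a base. Given $O_t$, extend $S_{t+1}$ to a base using elements of $S_t\cup O_t$, and let $O_{t+1}$ be the set of added elements. Then

$$|O_t\setminus O_{t+1}|=|S_{t+1}\setminus S_t|\le2.$$

We claim that

$$f(o\mid S_t\cup Z)\le(k-1)\Delta_t\qquad\text{for all }o\in O_t\text{ and }Z\subseteq O_t-o.\tag{14}$$

Every singleton and every pair in $O_t$ is available to the algorithm at step $t$. This proves (14) for $Z=\varnothing$. It also shows that, for each $z\in O_t-o$,

$$\partial_{oz}f(S_t)\le f(o\mid S_t+z)\le f(\{o,z\}\mid S_t)\le\Delta_t.$$

For $Z=\{z_1,\dots,z_q\}$ with $1\le q\le k-1$, telescoping and second-order submodularity give

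$$f(o\mid S_t\cup Z)\le f(o\mid S_t+z_1)+\sum_{l=2}^q\partial_{oz_l}f(S_t)\le q\Delta_t.$$

This proves (14).

Now remove the elements of $O_t\setminus O_{t+1}$ one at a time. By monotonicity and (14),

$$f(S_t\cup O_t)-f(S_{t+1}\cup O_{t+1})\le f(S_t\cup O_t)-f(S_t\cup O_{t+1})\le2(k-1)\Delta_t.$$

Summing over $t$ gives $f(O)-f(S)\le2(k-1)f(S)$. ∎
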